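\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\bG{\mathbf G}
\newcommand\bH{\mathbf H}
\newcommand\bM{\mathbf M}
\newcommand\bP{\mathbf P}
\newcommand\bQ{\mathbf Q}
\newcommand\bR{\mathbf R}
\newcommand\bS{\mathbf S}
\newcommand\bT{\mathbf T}
\newcommand\CB{\mathcal B}
\newcommand\CD{\mathcal D}
\newcommand\CQ{\mathcal Q}
\newcommand\CS{\mathcal S}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\tr{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exmps}[equation]{Examples}
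\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Parabolic conjugacy in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite reductive group over $\FF_q$ and $P$ a parabolic
subgroup, both of fixed type. We prove that the number of
$P$-conjugacy classes in $G$ is given by polynomials in $q$ with
integer coefficients, chosen according to the residue of $q$ modulo a
fixed integer. Nothing is assumed about the characteristic, the
isogeny type or the twisting. This confirms a prediction of Goodwin
and R\"ohrle. For $G=\GL_n(q)$ we show in addition that their
polynomial has non-negative coefficients in $q-1$.
\end{abstract}

\maketitle

\section{Introduction}

For a subgroup $H$ of a finite group $G$, let $k(H,G)$ be the number
of orbits of $H$ on $G$ under conjugation. Let $U$ be the
unitriangular subgroup of $\GL_n(q)$. A conjecture going back to
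G.~Higman \cite{H1} says that $k(U,U)$ is a polynomial in $q$.
J.~Alperin \cite{A} proved the corresponding statement for
$k(U,\GL_n(q))$, and also with a Borel subgroup in place of $U$.
S.~M.~Goodwin and G.~R\"ohrle treated unipotent radicals of parabolic
subgroups in \cite{GR1}. In \cite[Thm.\ 1.1]{GR2} they showed that
$k(P,\GL_n(q))\in\ZZ[q]$ for every parabolic subgroup $P$.

For other groups one polynomial is not enough. Following \cite{H2},
call a function of the prime power $q$ \emph{PORC} if, for some $N$,
it agrees with a polynomial on each residue class modulo $N$. The
introduction of \cite{GR2} predicts that $k(P,G)$ is PORC for finite
groups of Lie type in general. The closest result to date is due to
G.~Nam \cite[Thm.\ 1]{N}. It establishes the PORC property when the
ambient algebraic group is split and has simply connected derived
subgroup, the characteristic is very good for all its pseudo-Levi
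subgroups, and $q$ is large. We remove all of these hypotheses.

\medskip

We let $q$ vary as in \cite[\S 2.2]{GR1}. Fix a root datum
$\Psi=(X,\Phi,\check X,\check\Phi)$, a base $\Pi$ of $\Phi$, an
automorphism $F_0$ of $(\Psi,\Pi)$ of finite order, and an
$F_0$-stable subset $J$ of $\Pi$. For each prime power $q$ these data
define a connected reductive group $\bG$, a Frobenius morphism $F$
acting on $X$ as $qF_0$, and an $F$-stable parabolic subgroup $\bP$ of
type $J$. Put $G=\bG^F$ and $P=\bP^F$.

\begin{thm}\label{T:main}
For any choice of $(\Psi,\Pi,F_0,J)$ there are an integer $N\ge1$ and
polynomials $m_a\in\ZZ[z]$, for $a\in\ZZ/N\ZZ$, such that
\[
k(P,G)=m_a(q)\qquad\text{for every prime power } q\equiv a \pmod N .
\]
\end{thm}

The Suzuki and Ree groups are covered in Remark \ref{R:ree}. Our
second theorem sharpens the result of \cite{GR2} for the general
linear groups themselves.

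\begin{thm}\label{T:pos}
Let $P$ be a parabolic subgroup of $\GL_n(q)$ of fixed type. Then
$k(P,\GL_n(q))$ is a polynomial in $q-1$ with non-negative integer
coefficients.
\end{thm}

Positivity of this kind was noticed in examples for unipotent
radicals in \cite[Rem.\ 4.13]{GR1}.

\medskip

Here is an outline of the proofs. As in \cite{A}, \cite{GR2} and
\cite{N}, we start from Burnside's lemma and the Jordan decomposition.
In Section \ref{S:classes} we write $k(P,G)$ as a finite sum of
products. One factor counts points of a torus, in the manner of
\cite{H2} and \cite{De}, and is easily seen to be PORC. The other is a
sum over the unipotent classes in the centralizer of a semisimple
element. This centralizer is connected under the hypotheses of
\cite{N}. In general it is not, and its components permute the
rational unipotent classes in a way that depends on $q$.

We control this dependence without computing it. For large primes the
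sum is governed by an action of $\Gal(\bar\QQ/\QQ)$ on component
groups and on the cohomology of Springer fibres. In Section
\ref{S:galois} we show that this action is abelian modulo the action
of the component group itself. The Kronecker--Weber theorem then turns
the dependence on $q$ into a congruence. The finitely many remaining
primes, which include the bad ones, are treated one at a time using
results of Lusztig. Integrality comes from the trace formula, by a
variant of the argument of \cite[Prop.\ 6.1]{Re} used in \cite{GR2}.

For Theorem \ref{T:pos} we expand the logarithm of a generating
function as a sum over connected graphs. This is the classical cluster
expansion. It was applied to cumulants of Macdonald polynomials by
M.~Do\l\k{e}ga \cite{Do}, and positivity in $q-1$ for a related count
of representations of free groups is due to S.~Mozgovoy and M.~Reineke
\cite{MR}.

Two questions are left open. Our proof does not give an explicit value
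for $N$, and we do not know whether the polynomials $m_a$ can be taken
to have non-negative coefficients in $z-1$ for all $\bG$.

Background on algebraic groups over finite fields may be found in
\cite{C} and \cite{DM}.

\section{Notation}\label{S:notn}

We regard $\bG$ as the pinned split reductive group scheme over $\ZZ$
attached to $(\Psi,\Pi)$, with maximal torus $\bT$ and Weyl group $W$.
The Weyl group of $\bP$ is $W_J$, and $\tau$ is the pinned
automorphism given by $F_0$. Group schemes are identified with their
points over $K=\bar\FF_p$ or over $\bar\QQ$, according to the context.
For a power $q$ of $p$ we write $F_q$ for the standard Frobenius
morphism, so $F=\tau F_q$. For $w\in W$ we fix a representative
$\dot w$ in the finite group $N_\bG(\bT)(\ZZ)$. For $y\in W_J$ put
\[
\sigma_y=\Int(\dot y)\circ\tau,\qquad F_y=\sigma_yF_q .
\]
The automorphism $\sigma_y$ has finite order, is defined over $\ZZ$,
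and stabilizes $\bT$ and $\bP$.

The component group of a centralizer $C_\bH(u)$ is denoted by
$A_\bH(u)$. Let $\bM$ be a split connected reductive group. It has
finitely many unipotent classes \cite{L1}. Let $\bQ$ be a parabolic
subgroup of $\bM$, let $\CQ=\bM/\bQ$, and let $\CB$ be the full flag
variety of $\bM$. The fixed point varieties of a unipotent element $u$
are $\CQ_u$ and $\CB_u$. Cohomology of varieties is $\ell$-adic. In
every characteristic, pull-back gives an injection
\begin{equation}\label{e:inj}
H^*(\CQ_u)\hookrightarrow H^*(\CB_u).
\end{equation}
Indeed, the projection $f$ from $\{(x,b)\in\bM\times\CB\mid xb=b\}$ to
$\{(x,b)\in\bM\times\CQ\mid xb=b\}$ is a proper surjection between
smooth irreducible varieties of equal dimension. So $\QQ_\ell$ is a
direct summand of $Rf_*\QQ_\ell$, and we restrict to the fibre over
$u$.

We use three known results on the varieties $\CB_u$.

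\begin{thm}[Lusztig]\label{T:lus}
Let $p$ be any prime and let $u\in\bM(K)$ be unipotent. There is a
power $q_0$ of $p$ such that $F_{q_0}$ fixes $u$ and every eigenvalue
of $F_{q_0}$ on $H^*(\CB_u)$ is a power of $q_0$.
\end{thm}

This is a consequence of \cite[Thms.\ 24.4, 24.8]{L2}, which hold for
all $p$ by \cite{L3}; see also \cite[\S 2]{Ge}. Those theorems show
that $\CB_u$ has no odd cohomology. They also express $|\CB_u^{F_q}|$
as a combination of traces of maps of finite order, whose coefficients
are fixed polynomials in $q$. The traces are constant on the powers
$q$ of a suitable $q_0$. Hence $|\CB_u^{F_q}|$ is a polynomial in such
$q$, and no eigenvalues cancel in the trace formula.

\begin{thm}[{Shoji, Beynon--Spaltenstein; see \cite{S1}, \cite{BS},
\cite[\S 5]{S2}}]\label{T:split}
Let $\bM$ be simple, adjoint and split over $\FF_p$, with $p$
sufficiently large. If $\bM$ has type $E_8$, assume that
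$p\equiv1\pmod 3$. Then each unipotent class contains an element
$u\in\bM(\FF_p)$ such that $F_p$ acts trivially on $A_\bM(u)$ and has
$p^i$ as its only eigenvalue on $H^{2i}(\CB_u)$, for all $i$.
\end{thm}

\begin{thm}[{De Concini--Lusztig--Procesi \cite{DLP}}]\label{T:dlp}
In characteristic zero the homology of $\CB_u$ vanishes in odd degrees
and is spanned by classes of algebraic cycles.
\end{thm}

\section{The conjugacy classes of $G$}\label{S:classes}

By a \emph{type} we mean a pair $\xi=(\Sigma,W')$, where
$\Sigma\subseteq\Phi$ satisfies $\Sigma=\Phi\cap\ZZ\Sigma$, and $W'$
is a subgroup of $W$ that stabilizes $\Sigma$ and contains its Weyl
group. We order types by inclusion in both entries. Let $\bM_\xi$ be
the connected reductive subgroup scheme of $\bG$ that contains $\bT$
and has root system $\Sigma$. Put
\[
\bH_\xi=\bigcup_{w\in W'}\dot w\bM_\xi,\qquad
\bQ_\xi=\bP\cap\bM_\xi ,
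\]
so that $\bQ_\xi$ is a parabolic subgroup of $\bM_\xi$.

The type $\xi$ of $s\in\bT(K)$ consists of the roots that are trivial
on $s$ and the stabilizer of $s$ in $W$. We have $C_\bG(s)=\bH_\xi$,
and every unipotent element of this group lies in its identity
component $\bM_\xi$; see \cite[Ch.\ 2]{DM}. In particular
$C_\bP(s)^\circ=\bQ_\xi$ contains all unipotent elements of
$C_\bP(s)$.

For $y\in W_J$ let $\Xi_y$ be the set of $\sigma_y$-stable types. This
finite set does not depend on $q$. Since $s$ and $s^q$ have the same
type, it contains the type of every $s\in\bT^{F_y}$. For $\xi\in\Xi_y$
let $n_{y,\xi}(q)$ be the number of elements of $\bT^{F_y}$ of type
$\xi$, and define
\[
\Theta_{y,\xi}(q)=\frac1{|\bQ_\xi^{F_y}|}
\sum_{\substack{u\in\bQ_\xi^{F_y}\\ u\text{ unipotent}}}
|C_{\bH_\xi}(u)^{F_y}| .
\]

\begin{prop}\label{P:formula}
For every $q$ we have
\[
k(P,G)=\frac1{|W_J|}\sum_{y\in W_J}\ \sum_{\xi\in\Xi_y}
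n_{y,\xi}(q)\,\Theta_{y,\xi}(q).
\]
\end{prop}

\begin{proof}
Let $\bR$ be a connected $F$-stable subgroup of $\bG$ of maximal rank,
with Weyl group $W_\bR$. Its maximal tori are self-centralizing. By
Lang's theorem, the $\bR^F$-classes of $F$-stable maximal tori $\bS_w$
correspond to the $F$-classes of $W_\bR$, and $N_\bR(\bS_w)^F/\bS_w^F$
is isomorphic to the $F$-centralizer of $w$. So any $\bR^F$-invariant
function $h$ on the $F$-stable maximal tori of $\bR$ satisfies
\begin{equation}\label{e:tori}
\frac1{|\bR^F|}\sum_{\bS}|\bS^F|\,h(\bS)
=\frac1{|W_\bR|}\sum_{w\in W_\bR}h(\bS_w).
\end{equation}

For semisimple $s\in P$ put $\bR_s=C_\bP(s)^\circ$ and
$\theta(s)=|\bR_s^F|^{-1}\sum_u|C_G(su)|$, where $u$ runs over the
unipotent elements of $\bR_s^F$. The maximal tori of $\bR_s$ are the
maximal tori of $\bP$ that contain $s$. Burnside's lemma, the Jordan
decomposition, and \eqref{e:tori} for $\bR_s$ and $h=1$ give
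\[
|P|\,k(P,G)=\sum_{x\in P}|C_G(x)|=\sum_s|\bR_s^F|\,\theta(s)
=\sum_{\bS\subseteq\bP}|\bS^F|\sum_{s\in\bS^F}\theta(s).
\]
Now apply \eqref{e:tori} to $\bP$. Conjugation by an element of $\bP$
carries $(\bS_y,F)$ to $(\bT,F_y)$. It carries $\theta(s)$ to
$\Theta_{y,\xi}(q)$, where $\xi$ is the type of the image of $s$.
\end{proof}

\begin{lem}\label{L:torus}
Each function $n_{y,\xi}$ is PORC.
\end{lem}

\begin{proof}
By M\"obius inversion on $\Xi_y$, it is enough to count the
$s\in\bT^{F_y}$ whose type is at least $\xi=(\Sigma,W')$. Let $X_\xi$
be the quotient of $X$ by the span of $\Sigma$ and of all $w\chi-\chi$
with $w\in W'$ and $\chi\in X$. Let $\sigma^*$ be the automorphism of
$X_\xi$ induced by $\sigma_y$, and let $C$ be the cokernel of
$q\sigma^*-1$ on $X_\xi$. The elements to be counted form the group
$\Hom(C,K^\times)$.

The map $q\sigma^*-1$ is injective on the free quotient of $X_\xi$.
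The order of its cokernel there is $\det(q-(\sigma^*)^{-1})$, a
polynomial in $q$. By the snake lemma, $|C|$ is the product of this
polynomial and the order of the cokernel on the torsion subgroup. The
latter depends only on $q$ modulo the exponent of that subgroup.
Finally $qC=C$, so $|C|$ is prime to $p$ and
$|\Hom(C,K^\times)|=|C|$.
\end{proof}

Fix $y$ and $\xi\in\Xi_y$, and write $\sigma$, $\bM$, $\bH$, $\bQ$,
$\Theta$ without subscripts. For unipotent $u\in\bM(K)$, the set of
$g\in\bM$ with $gF_y(u)g^{-1}=u$ is empty or a coset of $C_\bM(u)$.
Let $\CS_q(u)$ contain one element from each of its connected
components. For $g\in\CS_q(u)$ we write $gF_y$ for the map
$\Int(g)\circ F_y$ on $\bH$ and for the map $b\mapsto gF_y(b)$ on
$\CQ$. These maps preserve $C_\bH(u)$ and $\CQ_u$.

\begin{lem}\label{L:theta}
With $u$ running over representatives of the unipotent classes of
$\bM(K)$,
\[
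\Theta(q)=\sum_u\frac1{|A_\bM(u)|}\sum_{g\in\CS_q(u)}
|A_\bH(u)^{gF_y}|\;|\CQ_u^{gF_y}| .
\]
\end{lem}

\begin{proof}
We have $\CQ^{F_y}=\bM^{F_y}/\bQ^{F_y}$. Counting pairs consisting of
a unipotent element and a point fixed by it gives
\[
\Theta(q)=\sum_{u'}\frac{|C_\bH(u')^{F_y}|}{|C_\bM(u')^{F_y}|}\,
|\CQ_{u'}^{F_y}| ,
\]
where $u'$ runs over the unipotent classes of $\bM^{F_y}$. By Lang's
theorem, the classes that are $\bM$-conjugate to $u$ correspond to the
orbits of $A_\bM(u)$ on $\CS_q(u)$ under twisted conjugation. If $u'$
corresponds to $g$, then $(u',F_y)$ is $\bM$-conjugate to $(u,gF_y)$,
and the stabilizer of $g$ is $A_\bM(u)^{gF_y}$. The groups $C_\bH(u)$
and $C_\bM(u)$ have the same identity component, so the fraction above
equals $|A_\bH(u)^{gF_y}|/|A_\bM(u)^{gF_y}|$. The orbit--stabilizer
theorem now gives the formula.
\end{proof}

\section{The Galois action on unipotent centralizers}\label{S:galois}

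We keep $\sigma$, $\bM$, $\bH$ and $\bQ$, but work over $\bar\QQ$ and
fix $\ell$. Let $\Gamma=\Gal(\bar\QQ/\QQ)$, and let $\Gamma'$ be the
closure of its commutator subgroup. By the Kronecker--Weber theorem,
$\Gamma'$ is the subgroup that fixes all roots of unity.

Every unipotent class of a split group over $\QQ$ has a rational
point. To see this, exponentiate a sufficiently general rational
vector of degree $2$ in the grading given by the weighted Dynkin
diagram. For unipotent $u\in\bM(\QQ)$ put
\[
V^i(\CQ_u)=H^{2i}(\CQ_u,\QQ_\ell(i)),\qquad
V(u)=\bigoplus_iV^i(\CB_u).
\]
The groups $A_\bM(u)$ and $\Gamma$ act compatibly on these spaces, on
the left. By Theorem \ref{T:dlp} and \eqref{e:inj}, the variety
$\CQ_u$ has no odd cohomology, and $\Gamma$ acts through a finite
quotient. Here we use that cycles over $\mathbb C$ specialize to
cycles defined over number fields.

Choose rational representatives $u$ of the unipotent classes of $\bM$.
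Only finitely many schemes and morphisms are involved, so we may apply
constructibility \cite[\S 9]{EGA} and generic base change
\cite[Th.\ finitude]{SGA}. For all but finitely many primes $p$, and
every Frobenius element $\varphi\in\Gamma$ at a place above $p$, we
obtain the following.
\begin{enumerate}
\item[(S1)] The reductions of the $u$ form a set of representatives
of the unipotent classes of $\bM(K)$.
\item[(S2)] Reduction identifies the component groups of the
centralizers of $u$ in $\bH\rtimes\langle\sigma\rangle$ in the two
characteristics, and $F_p$ acts as $\varphi$.
\item[(S3)] Reduction identifies the cohomology of $\CQ_u$ in the two
characteristics. If $q=p^m$ and $c$ is a component of the centralizer
of $u$ in $\bM\rtimes\langle\sigma\rangle$, then $cF_q$ acts on
$H^{2i}(\CQ_u)$ as $q^i(c\varphi^m)^{-1}$ acts on $V^i(\CQ_u)$.
\end{enumerate}

The next proposition is the main step in the proof of Theorem
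\ref{T:main}.

\begin{prop}\label{P:abelian}
Let $\bM_1$ be a pinned split simply connected semisimple group over
$\QQ$, and let $\CD$ be its group of pinned automorphisms. Every
unipotent class of $\bM_1$ contains a rational element $u$ with the
following property. For each $\gamma\in\Gamma'$ there is an element of
$A_{\bM_1}(u)$ that acts in the same way as $\gamma$ both on $V(u)$
and, by conjugation, on $A_{\bM_1\rtimes\CD}(u)$.
\end{prop}

\begin{proof}
Write $A=A_{\bM_1}(u)$ and $\hat A=A_{\bM_1\rtimes\CD}(u)$. Suppose
first that $\bM_1$ is simple, and let $u$ be any rational element of
the class. Let $Z$ be the image in $A$ of the centre of $\bM_1$. Then
$\bar A=A/Z$ is the component group of the centralizer in the adjoint
group, and $Z$ acts trivially on $V(u)$. The quotient $\CD_u=\hat A/A$
is a subgroup of $\CD$. Let $E$ be the image of $A\rtimes\Gamma$ in
$\Aut(\hat A)\times\GL(V(u))$. This is a finite group, which acts
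trivially on $\CD_u$, and the image $I$ of $A$ is normal in it. It is
enough to prove that $E/I$ is abelian.

Let $E_0$ be the subgroup of $E$ that acts trivially on $\bar A$ and
on $V(u)$. Take $\gamma\in\Gamma$; in type $E_8$ assume that $\gamma$
fixes the cube roots of unity. By Chebotarev's theorem, $\gamma$ has
the same image in $E$ as a Frobenius element $\varphi$ at an
arbitrarily large prime $p$, with $p\equiv1\pmod3$ in type $E_8$.
Apply (S1)--(S3) to the adjoint group and its full flag variety. The
element provided by Theorem \ref{T:split} is conjugate to the
reduction of $u$. Hence there is $a\in A$ such that $a\varphi$ acts
trivially on $\bar A$ and has only the eigenvalue $1$ on $V(u)$. As
$E$ is finite, the image of $a\varphi$ lies in $E_0$.

In type $E_8$ we have $\hat A=\bar A$. So $E_0=1$ and $|E/I|\le2$, and
we are done. In all other types we have shown that $E=IE_0$. Note that
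$E_0$ embeds in $\Aut(\hat A)$. The image $I_0$ of $Z$ is a normal
subgroup of $E_0$ contained in $I$, so it suffices to prove that
$E_0/I_0$ is abelian. There are four cases.

\smallskip

(a) \emph{$\CD=1$.} Then $\hat A=A$ and $|Z|\le2$. So $E_0$ embeds in
the abelian group $\Hom(\bar A,Z)$.

\smallskip

(b) \emph{Type $A_n$ with $n\ge2$.} Here $A=Z$ is cyclic. Every
unipotent class is stable under $\CD$, so $\hat A$ is generated by $Z$
and an element $d\notin Z$ that inverts $Z$. For $e\in E_0$ write
$e(d)=z_ed$ with $z_e\in Z$. Since $|Z/Z^2|\le2$, the map
$e\mapsto(e|_Z,z_eZ^2)$ is a homomorphism to the abelian group
$\Aut(Z)\times Z/Z^2$. Its kernel is $I_0$, because $zdz^{-1}=z^2d$
for $z\in Z$.

\smallskip

(c) \emph{Type $D_n$ with $n\ge4$ and $|\CD_u|\le2$.} Choose an
involution $d\in\CD$ with $\CD_u\subseteq\langle d\rangle$. The group
$\bM_1\rtimes\langle d\rangle$ is a double cover of the split
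orthogonal group $\mathrm O_{2n}$. Let $Z_1$ be the image in $\hat A$
of the kernel of this cover. Then $\hat A/Z_1$ is the component group
of the centralizer of $u$ in $\mathrm O_{2n}$. Its elements are
distinguished by their determinants on the multiplicity spaces of the
Jordan blocks of odd size. These determinants are characters defined
over $\QQ$ with values $\pm1$. Therefore $E$ acts trivially on
$\hat A/Z_1$. It also acts trivially on $Z_1$, so $E_0$ embeds in the
abelian group $\Hom(\hat A/Z_1,Z_1)$.

\smallskip

(d) \emph{Type $E_6$, or type $D_4$ with $|\CD_u|$ divisible by $3$.}
The automorphisms of $\hat A/Z$ that are trivial on $\bar A$ and on
$\CD_u$ form an abelian group, namely the group of $1$-cocycles of
$\CD_u$ with values in the centre of $\bar A$. Also $E$ acts on $Z$
through the cyclotomic character. Hence $E_0/E_1$ is abelian, where
$E_1$ is the subgroup of $E_0$ acting trivially on both $\hat A/Z$ and
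$Z$. Elements of $E_1$ are given by $1$-cocycles of $\hat A/Z$ with
values in $Z$, and the coboundaries give $I_0$. So it remains to check
that $H^1(\hat A/Z,Z)=0$. We use the groups $\bar A$ listed in
\cite[\S 13.1]{C} and the inflation--restriction sequence.

In type $E_6$ the order of $Z$ divides $3$, the group $\bar A$ is one
of $1$, $S_2$, $S_3$, and $|\CD_u|\le2$. Thus
$H^1(\bar A,Z)=\Hom(\bar A,Z)=0$ and $H^1(\CD_u,Z)=0$, as required. In
type $D_4$ we have $|\bar A|\le2$, so $\hat A/Z$ has a normal subgroup
of order $3$. This subgroup acts by triality on the $2$-group $Z$, and
so fixes only the identity. Its cohomology with coefficients in $Z$
therefore vanishes in all degrees, which again gives the claim.

\smallskip

Now let $\bM_1$ be arbitrary. Using pinned isomorphisms, write
$\bM_1=\prod_j\bS_j^{r_j}$ with each $\bS_j$ simple, and write the
class as $\prod_jC_j^{r_j}$. We can arrange that for $j\ne j'$ no
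pinned isomorphism $\bS_j\to\bS_{j'}$ takes $C_j$ to $C_{j'}$. Choose
a rational element $u_j\in C_j$, and let $u$ have the entry $u_j$ in
every copy of $\bS_j$. Then $\hat A=\prod_j\hat A_j\wr S_{r_j}$, where
$\hat A_j$ is the group attached to $u_j$, and $\Gamma$ acts trivially
on the symmetric groups. Moreover
$V(u)=\bigotimes_jV(u_j)^{\otimes r_j}$. Given $\gamma\in\Gamma'$,
choose $a_j$ for $(\bS_j,u_j)$ by the simple case. The element with
entry $a_j$ in every copy of $\bS_j$ has the required property.
\end{proof}

\begin{cor}\label{C:inner}
Every unipotent class of $\bM$ contains a rational element $u$ such
that each $\gamma\in\Gamma'$ acts on $A_\bH(u)$ and on all the spaces
$V^i(\CQ_u)$ in the same way as a single element of $A_\bM(u)$.
\end{cor}

\begin{proof}
Let $\pi:\bM_1\to\bM$ be the simply connected cover of the derived
subgroup, pinned by Chevalley root vectors of $\bG$. We identify
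unipotent elements by means of $\pi$, and take $u$ as in Proposition
\ref{P:abelian}.

Each coset of $\bM$ in $\bH$ contains an element $\dot w$ that
stabilizes the positive roots in $\Sigma$. This element permutes the
simple root vectors of $\bM$ up to sign. The simple roots are linearly
independent, so the signs can be corrected by a torsion element of
$\bT$. Hence the coset contains an element $n$ that is fixed by
$\Gamma'$ and acts on $\bM_1$ as some $d\in\CD$. We have
$\bM=Z(\bM)^\circ\pi(\bM_1)$ and
$Z(\bM)^\circ\subseteq C_\bM(u)^\circ$. So every component of
$C_\bH(u)$ contains an element $\pi(x)n$, with $n$ as above and
$xd\in C_{\bM_1\rtimes\CD}(u)$.

Let $\gamma\in\Gamma'$, and let $a\in C_{\bM_1}(u)$ represent the
element given by the proposition. Then
$\gamma(x)\in C_{\bM_1}(u)^\circ\,a\,x\,d(a)^{-1}$, and therefore
\[
\gamma(\pi(x)n)=\pi(\gamma(x))\,n\in
C_\bM(u)^\circ\,\pi(a)\,\pi(x)n\,\pi(a)^{-1}.
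\]
Thus $\gamma$ acts on $A_\bH(u)$ as $\pi(a)$. The same holds on
$V^i(\CQ_u)$, by \eqref{e:inj}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We first show that each function $\Theta=\Theta_{y,\xi}$ is PORC. We
shall use that a polynomial taking rational values at infinitely many
integers has rational coefficients.

\begin{lem}\label{L:large}
There are a finite set $S$ of primes and an integer $N_0$ such that,
for $q$ a power of a prime outside $S$, the value $\Theta(q)$ is given
by a polynomial in $q$ that depends only on $q$ modulo $N_0$.
\end{lem}

\begin{proof}
Choose the representatives $u$ as in Corollary \ref{C:inner}. Let
$\CS(u)$ be the set of components of the centralizer of $u$ in
$\bM\rtimes\langle\sigma\rangle$ that lie in $\bM\sigma$. It is stable
under multiplication by $A_\bM(u)$. For $\gamma\in\Gamma$ define
\[
\theta_i(\gamma)=\sum_u\frac1{|A_\bM(u)|}\sum_{c\in\CS(u)}
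|A_\bH(u)^{c\gamma}|\;\tr\bigl((c\gamma)^{-1},V^i(\CQ_u)\bigr).
\]
By Lemma \ref{L:theta}, (S1)--(S3) and the trace formula, we have
$\Theta(q)=\sum_i\theta_i(\varphi^m)q^i$ whenever $q=p^m$ and $p$ lies
outside a finite set $S$.

Let $\gamma'\in\Gamma'$, and for each $u$ let $a\in A_\bM(u)$ act as
$\gamma'$ does. Then $c\gamma'\gamma$ acts as $(ca)\gamma$, and
$c\mapsto ca$ permutes $\CS(u)$. Hence
$\theta_i(\gamma'\gamma)=\theta_i(\gamma)$. The $\theta_i$ also factor
through a finite quotient of $\Gamma$. So there is $N_0$ such that all
$\theta_i(\gamma)$ depend only on the action of $\gamma$ on the
$N_0$th roots of unity. Add the prime divisors of $N_0$ to $S$. Then
$\varphi^m$ acts on these roots by raising them to the power $q$, and
the lemma follows.
\end{proof}

\begin{lem}\label{L:fixed}
For each prime $p$ there is an integer $m_p\ge1$ such that
$\Theta(p^m)$ is given by a polynomial in $p^m$ that depends only on
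$m$ modulo $m_p$.
\end{lem}

\begin{proof}
Choose representatives $u$ of the unipotent classes of $\bM(K)$, and
choose $m_0$ such that $F_{p^{m_0}}$ fixes them all. We may then take
$\CS_{p^m}(u)$ to depend only on $m$ modulo $m_0$, so that only
finitely many elements $g$ occur in Lemma \ref{L:theta}. By Theorem
\ref{T:lus} and \eqref{e:inj}, there is a multiple $m_p$ of $m_0$ such
that $\phi=F_{p^{m_p}}$ fixes all these $g$, acts trivially on every
$A_\bH(u)$, and has only powers of $p^{m_p}$ as eigenvalues on every
$H^*(\CQ_u)$.

Replacing $q$ by $qp^{jm_p}$ replaces $gF_y$ by $gF_y\phi^j$. This
does not change the factor $|A_\bH(u)^{gF_y}|$. The maps $gF_y$ and
$\phi$ commute, so they can be triangularized simultaneously on
$H^*(\CQ_u)$. The trace formula then expresses the number of fixed
points of $gF_y\phi^j$ on $\CQ_u$ as a fixed linear combination of
powers of $p^{jm_p}$. This is a polynomial in $qp^{jm_p}$.
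\end{proof}

The residue of $q$ modulo $N_0\prod_{p\in S}p(p^{m_p}-1)$ determines
whether $q=p^m$ for some $p\in S$. If so, it determines $p$ and the
residue of $m$ modulo $m_p$. The two lemmas therefore show that
$\Theta$ is PORC. By Proposition \ref{P:formula} and Lemma
\ref{L:torus}, so is $k(P,G)$, say with modulus $N$ and polynomials
$m_a\in\QQ[z]$.

\medskip

It remains to prove integrality. If the class $a$ contains at most one
prime power, we take $m_a$ to be a constant integer. Otherwise we
claim that it contains all the numbers $q_1^{1+rj}$ with $j\ge0$, for
some prime power $q_1$ and some $r\ge1$. If $a$ is a unit, any prime
power in the class will serve as $q_1$. If not, the class contains two
powers $p^m<p^{m'}$ of one prime, and we take $q_1=p^m$ and $r=m'-m$.
We may also assume that $\tau^r=1$.

Put $F_1=\tau F_{q_1}$. Then $F=F_1^{1+rj}$ for $q=q_1^{1+rj}$. The
variety of commuting pairs in $\bP\times\bG$ has $|P|\,k(P,G)$ points
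fixed by $F$. The order of $P$ is a monic polynomial in $q$ with
integer coefficients; let $\sum_ic_iz^i$ be the product of this
polynomial with $m_a$. By the trace formula,
\[
\sum_ic_i\,q_1^{i(1+rj)}=\sum_\lambda\pm\lambda^{1+rj}
\qquad(j\ge0),
\]
where $\lambda$ runs over the eigenvalues of $F_1$ on the compactly
supported cohomology of that variety. Distinct exponential functions
of $j$ are linearly independent. So $c_i$ is the sum of the terms
$\pm\lambda q_1^{-i}$ with $\lambda^r=q_1^{ir}$. It is thus a rational
sum of roots of unity, hence an integer. Dividing by the monic
polynomial $|P|$ gives $m_a\in\ZZ[z]$, which proves Theorem
\ref{T:main}. \qed

\begin{rem}\label{R:ree}
For the Suzuki and Ree groups the prime $p$ is fixed, and $F=\tau F_q$
with $q=p^m$ and $\tau$ an exceptional isogeny satisfying
$\tau^2=F_p$. Section \ref{S:classes} and Lemma \ref{L:fixed} apply
here too. One defines $\Xi_y$ by the stability of $\bH_\xi$, and uses
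$|\det(q\sigma^*-1)|$, which is again a polynomial in $q$, in Lemma
\ref{L:torus}. So for these groups $k(P,G)$ is a PORC function of
$p^m$.
\end{rem}

\section{Proof of Theorem \ref{T:pos}}\label{S:pos}

Put $v=q-1$. We call a polynomial in $q$ \emph{positive} if it lies in
$\QQ_{\ge0}[v]$. Fix $t\ge1$ and variables $x=(x_1,\dots,x_t)$. For
$\beta\in\ZZ_{\ge0}^t$ let $|\beta|$ be the sum of its entries. Let
$P_\beta\subseteq\GL_{|\beta|}(q)$ be the stabilizer of a flag whose
successive quotients have dimensions $\beta_1,\dots,\beta_t$. Put
$k_\beta=k(P_\beta,\GL_{|\beta|}(q))$, with $k_0=1$.

Let $R$ be a discrete valuation ring with uniformizer $\pi$ and
residue field of order $q$. For a finite $R$-module $M$ define
$f_M=\sum x^\beta$. The sum runs over the chains of submodules
$0=M_0\subseteq\dots\subseteq M_t=M$, and $\beta_i$ is the length of
$M_i/M_{i-1}$.

\begin{lem}\label{L:pair}
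There is a function
$\delta:\ZZ_{\ge0}^t\times\ZZ_{\ge0}^t\to\ZZ_{\ge0}$, independent of
$R$, with the following property. If
$M=\bigoplus_{j=1}^hR/\pi^{a_j}R$, with the $a_j$ listed in any order,
then
\[
f_M=\sum_{\substack{r_1,\dots,r_h\in\ZZ_{\ge0}^t\\ |r_j|=a_j}}
x^{r_1+\dots+r_h}\prod_{i<j}q^{\delta(r_i,r_j)} .
\]
\end{lem}

\begin{proof}
Let the partition $\lambda$ be the type of $M$. By Birkhoff's formula
(see \cite{Bi}, \cite[\S 1.4]{Bu}, and \cite[Ch.\ II]{M} for general
$R$), the number of submodules of type $\nu$ is
\begin{equation}\label{e:birk}
\prod_{c\ge1}q^{\nu'_{c+1}(\lambda'_c-\nu'_c)}
\binom{\lambda'_c-\nu'_{c+1}}{\nu'_c-\nu'_{c+1}}_{\!q},
\end{equation}
where primes denote conjugate partitions. For $b=(b_1,\dots,b_h)$ with
$0\le b_j\le a_j$, let $e(a,b)$ be the number of triples $(i,j,c)$
such that $b_j<c\le a_j$ and either $c<b_i$, or $c=b_i$ and $i<j$. We
claim that \eqref{e:birk} equals $\sum_bq^{e(a,b)}$, summed over the
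$b$ whose non-zero entries are the parts of $\nu$.

Such a $b$ is determined by the sets $S_c=\{j\mid b_j\ge c\}$. These
satisfy $|S_c|=\nu'_c$ and
$S_{c+1}\subseteq S_c\subseteq\{j\mid a_j\ge c\}$. For given $c$ there
are $\nu'_{c+1}(\lambda'_c-\nu'_c)$ triples with $c<b_i$. The triples
with $c=b_i$ are the pairs $i<j$ with $i\in S_c\setminus S_{c+1}$ and
$j\in\{j\mid a_j\ge c\}\setminus S_c$. Summing over the choices of
$S_c$, for given $S_{c+1}$, therefore produces the Gaussian binomial
coefficient. The claim follows on choosing the $S_c$ in decreasing
order of $c$.

Every triple has $i\ne j$. So $e(a,b)$ is a sum, over pairs $i<j$, of
non-negative integers that depend only on $(a_i,b_i,a_j,b_j)$. Apply
the claim to choose $M_{t-1}\cong\bigoplus_jR/\pi^{b_j}R$ in $M_t$,
then to choose $M_{t-2}$ in $M_{t-1}$, and so on. Letting $r_j$ record
the amounts by which the $j$th exponent drops gives the lemma.
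\end{proof}

Let $\Omega(x;q)=\sum_Mf_M$, summed over the isomorphism classes of
finite $R$-modules. This is a power series in $x$ with constant term
$1$, whose coefficients are polynomials in $q$.

\begin{lem}\label{L:log}
All coefficients of $\log\Omega(x;q)$ are positive.
\end{lem}

\begin{proof}
Count each partition with $h$ parts through its rearrangements
$(a_1,\dots,a_h)$, giving each one the weight
$|\{w\in S_h\mid a_{w(j)}=a_j\text{ for all }j\}|/h!$. These weights
add up to $1$. In Lemma \ref{L:pair} write $q^\delta=1+(q^\delta-1)$
and expand the product. We obtain
\[
\Omega(x;q)=\sum_{h\ge0}\frac1{h!}\sum_{(r,w,\mathcal G)}
x^{r_1+\dots+r_h}\prod_{\{i<j\}\in\mathcal G}
\bigl(q^{\delta(r_i,r_j)}-1\bigr).
\]
Here $r_1,\dots,r_h$ are non-zero vectors in $\ZZ_{\ge0}^t$, the
permutation $w\in S_h$ satisfies $|r_{w(j)}|=|r_j|$ for all $j$, and
$\mathcal G$ is a graph on $\{1,\dots,h\}$.

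Call a triple $(r,w,\mathcal G)$ connected if $\mathcal G$ becomes
connected when each $j$ is joined to $w(j)$. An arbitrary triple is
the same as a set partition of $\{1,\dots,h\}$ together with a
connected triple on each block, where the blocks carry the induced
order. The summand is multiplicative over the blocks. By the
exponential formula \cite[\S 5.1]{St}, the series $\log\Omega$ is
given by the same sum restricted to $h\ge1$ and to connected triples.
Each factor $(1+v)^\delta-1$ is positive, and the lemma follows.
\end{proof}

As in \cite[\S 1]{GR2}, Burnside's lemma shows that $k_\beta$ is the
sum, over the conjugacy classes of elements $g\in\GL_{|\beta|}(q)$, of
the number of $g$-stable flags of type $\beta$. Let $\phi_d(q)$ be the
number of monic irreducible polynomials of degree $d$ over $\FF_q$
with non-zero constant term. A $g$-stable flag is the direct sum of
its primary components, so
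\begin{equation}\label{e:gen}
\sum_\beta k_\beta x^\beta
=\exp\Bigl(\sum_{d\ge1}\phi_d(q)\,
\log\Omega(x_1^d,\dots,x_t^d;q^d)\Bigr).
\end{equation}
The number of non-empty subsets of size $i$ in the subgroup of index
$j$ in $\ZZ/d\ZZ$ is the coefficient of $v^i$ in $q^{d/j}-1$. Hence
\[
\phi_d(q)=\frac1d\sum_{j\mid d}\mu(j)\,(q^{d/j}-1)
=\frac1d\sum_Yv^{|Y|},
\]
where $\mu$ is the M\"obius function and $Y$ runs over the non-empty
generating subsets of $\ZZ/d\ZZ$. So $\phi_d$ is positive.
Substituting $q^d$ for $q$ preserves positivity. By Lemma \ref{L:log}
and \eqref{e:gen}, every $k_\beta$ is therefore positive. Its
coefficients are integers by \cite[Thm.\ 1.1]{GR2}, or by Theorem
\ref{T:main}. This proves Theorem \ref{T:pos}. \qed

\medskip

We end with examples for a Borel subgroup $B$. In this case $W_J=1$,
and Proposition \ref{P:formula} is a sum over the elements of $\bT^F$.

\begin{exmps}
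(i). Let $G=\mathrm{PGL}_2(q)$. The identity contributes $q+2$. For
odd $q$ the involution in $\bT^F$ has disconnected centralizer and
contributes $2$. Every other element contributes $1$. So
$k(B,G)=2q+1$ for odd $q$, and $k(B,G)=2q$ for even $q$.

(ii). Let $G=\mathrm{SL}_3(q)$ and $d=\gcd(3,q-1)$. Each of the $d$
central elements contributes $q^3+2q^2+4q+2+d$. There are $3(q-1-d)$
elements with centralizer $\GL_2$, each contributing $q+2$. Each
regular element contributes $1$. Hence
\[
k(B,G)=\begin{cases}
3q^3+10q^2+q+1&\text{if } q\equiv1\pmod3,\\
q^3+6q^2-q-3&\text{otherwise.}
\end{cases}
\]
So congruence conditions are needed in Theorem \ref{T:main} even for
large primes.

(iii). In terms of $v$, the polynomials $k(B,\GL_n(q))$ computed in
\cite{GR2} for $n=2,3,4$ are
\begin{gather*}
2v^2+2v,\qquad v^4+9v^3+14v^2+3v,\\
v^7+9v^6+39v^5+105v^4+147v^3+78v^2+10v .
\end{gather*}
Lemma \ref{L:pair} gives $\Omega(x;1)=\prod_{a\ge1}(1-h_a(x))^{-1}$,
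where $h_a$ is the complete symmetric polynomial of degree $a$. By
\eqref{e:gen}, the coefficient of $v$ in $k(B,\GL_n(q))$ is then
\[
\sum_{a\mid n}\frac{n!}{(n/a)\,(a!)^{n/a}} .
\]
For $n=2,3,4$ this equals $2$, $3$, $10$, in agreement with the
polynomials above.
\end{exmps}

\end{document}
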